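\documentclass{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\clip}{clip}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Enumeration of planar maps by their minimum cuts, and the ground state of the random-field Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We consider planar maps whose vertices have arbitrary degrees and carry arbitrary real charges. We count them according to the minimum, over all sets of vertices, of the number of outgoing edges minus the enclosed charge. We show that the generating function is determined, through an explicit pair of equations, by that of the same problem on plane trees. The proof turns the decomposition of a map along its minimum cut into a factorization of operators, and gives a determinantal formula in all genera. We then solve the random-field Ising model at zero temperature on a large uniform four-valent planar map, for independent fields with any finitely supported law on the even integers. The ground state energy and the magnetization are explicit integrals involving the root of a cubic equation. For weak disorder of standard deviation $\Delta$, we find an energy gain of order $\Delta^3\log(1/\Delta)$ and an explicit equation of state.
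\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

The enumeration of planar maps began with the work of Tutte \cite{Tut63}. Constraints on the lengths of all cycles, which are not local, were brought under control much later. Maps of given girth were counted by Bernardi and Fusy \cite{BF12}, and irreducible maps by Bouttier and Guitter \cite{BG14}. Budd \cite{Bud22} found that tight irreducible maps with even face degrees are counted by polynomials, for which Bouttier, Guitter and Manet \cite{BGM24} gave an explicit bijective formula in the planar case.

By duality, these constraints are lower bounds on the cuts of a map. The widest framework for them that we know of is that of charged maps \cite{BF20}: each region must have a boundary at least as long as the charge it encloses, and the total charge is zero. Bernardi and Fusy suggested applying it to charges with independent random signs. When the charges are unconstrained, however, the inequalities may fail in many places, and one would like to know where and by how much. This amounts to finding the law of a \emph{minimum cut}, whose two sides may have any number of components and holes.

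The same question is classical in statistical physics, since this minimum cut gives the ground state of the \emph{random-field Ising model} \cite{PR75}. The ground state energy was computed for the chain in \cite{DVP78}, and the Bethe lattice was treated in \cite{Bru84}. In two dimensions, it is known that any disorder destroys long-range order \cite{IM75,AW90}, and the correlation length has been estimated \cite{DW23}. But we are not aware of an exact solution, valid at all disorder strengths, on any two-dimensional lattice, regular or random. The solution of the Ising model on planar maps \cite{Kaz86,BK87} concerns the annealed model, where each map is weighted by its partition function. It does not apply when the map and the fields are drawn first and the spins adapt to them.

The purpose of this paper is to solve both problems. To state the results, fix finitely many vertex \emph{types} $i$, each with a degree $d_i\geq1$, a \emph{charge} (or field) $h_i\in\R$ and a formal weight $w_i$. We consider maps with typed vertices, in which some half-edges, called \emph{legs}, may be left unpaired and then carry a sign $\pm1$. Given spins $\sigma_v=\pm1$ on the vertices of such an object $D$, we set
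\begin{equation}
  \label{eq:energy}
  \mathcal E(\sigma):=\sum_v (h_v+\ell_v)\sigma_v+\sum_{\text{edges }vv'}(\sigma_v\sigma_{v'}-1),
\end{equation}
where $\ell_v$ is the sum of the signs of the legs at $v$. We denote by $E(D)$ the maximum of $\mathcal E$, and call the maximizers \emph{ground states}. There is a largest ground state (see Proposition~\ref{prop:cut}), whose set of $+$ spins we denote by $S(D)$. When there are no legs, we have
\begin{equation}
  \label{eq:mincut}
  E(D)=-h(V)-2\min_{S\subset V}\big(|\partial S|-h(S)\big),
\end{equation}
where $V$ is the vertex set, $\partial S$ the set of edges leaving $S$, and $h(S)$ the charge of $S$. For $u,z>0$ we define
\begin{gather*}
  \wt(D):=\frac{u^{E(D)}z^{|S(D)|}}{|\Aut D|}\prod_v w_v,\\
  F(t):=\sum_M \wt(M)\,t^{\#\text{faces of }M},\qquad
  G(x,y):=\sum_T \wt(T)\,x^{n_-(T)}y^{n_+(T)} .
\end{gather*}
Here $M$ runs over planar maps without legs, $T$ runs over plane trees with legs, and $n_\pm$ is the number of legs of sign $\pm1$. Our first result expresses $F$ in terms of $G$.

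\begin{thm}
  \label{thm:main}
  Let $x,y$ be the power series in the $w_i$, with coefficients Laurent polynomials in $p$, defined by
  \begin{equation}
    \label{eq:system}
    x=p-\big[\partial_yG(x,y)\big]_{\geq2},\qquad
    y=\frac tp-\big[\partial_xG(x,y)\big]_{\leq-1},
  \end{equation}
  where the brackets select the indicated powers of $p$. Then, if $\delta$ denotes any of the derivatives $\partial_u,\partial_z,\partial_{w_i}$, we have
  \begin{equation}
    \label{eq:main}
    \exp\big(\partial_t^2F\big)=1+[p^1]\,\partial_yG(x,y),\qquad
    \delta\,\partial_tF=[p^0]\,(\delta G)(x,y).
  \end{equation}
\end{thm}

Let us comment on this statement. First, the system \eqref{eq:system} determines $x$ and $y$ order by order, and $G$ is given by a standard recursion on trees, recalled in Section~\ref{sec:trees}. Since $F$ vanishes at $t=0$ and at $w=0$, the theorem determines it completely. Second, at $z=0$ the series $F$ counts the maps such that $|\partial S|>h(S)$ for every non-empty $S$. Dually, every region has a boundary longer than its charge, with no balance condition on the total charge. Third, for $h_v=d_v-2\alpha$ the minimum in \eqref{eq:mincut} vanishes if and only if every subgraph has at most $\alpha$ edges per vertex. The theorem therefore also counts planar maps by their maximum average degree.

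We now turn to large maps. Let $\mu$ be a probability law with finite support in $2\Z$, other than $\delta_0$. Draw a uniform rooted four-valent planar map with $n$ vertices, then independent fields $h_v$ of law $\mu$, and consider the Hamiltonian
\[
  \mathcal H_n(\sigma):=-\sum_{\text{edges }vv'}\sigma_v\sigma_{v'}-\sum_v h_v\sigma_v .
\]
We introduce the polynomial
\begin{equation}
  \label{eq:q}
  q(c,m):=\sum_h\mu(h)\sum_{j=0}^4\binom4j\Big(\frac{c+m}2\Big)^{j}\Big(\frac{c-m}2\Big)^{4-j}\,|h+2j-4|,
\end{equation}
and the polynomial $\psi(c,m)$ obtained by replacing $|h+2j-4|$ with $\sgn(h+2j-4)$. Throughout the paper, $\sgn0:=1$. For a function $f$ of an angle $\theta$, we write
\[
  I[f]:=\frac1\pi\int_0^\pi\frac{f(0)-f(\theta)}{\sin^2\theta}\,d\theta .
\]

\begin{thm}
  \label{thm:rfim}
  For $c=\cos\theta$ and $s=\sin\theta$, the equation
  \begin{equation}
    \label{eq:cubic}
    m=\frac{2\ii}3s^3+\frac16\,\partial_mq(c,m)
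  \end{equation}
  has exactly one solution $m=m(\theta)$ such that $|\re m|\leq1$ and $\im m$ lies in the closed interval between $0$ and $s$. As $n\to\infty$, the ground state energy $\frac1n\min\mathcal H_n$ and the magnetization $\frac1n\sum_v\sigma_v$ of the largest ground state converge in probability to
  \begin{equation}
    \label{eq:EM}
    \mathsf E=-\frac13-I\Big[\frac23\,q-\frac1{18}(\partial_mq)^2\Big]
    \qquad\text{and}\qquad
    \mathsf M=\frac23\,I[\psi]
  \end{equation}
  respectively, the polynomials being evaluated at $(c,m(\theta))$. Any fixed deviation from these limits has a probability exponentially small in $n$. Both limits are analytic functions of the probabilities $\mu(h)$.
\end{thm}

For instance, when the fields are uniform on $\{-2,0,2\}$, we obtain $\mathsf E=-2-2\sqrt3/9$. At the excluded law $\delta_0$ both quantities are singular, and Propositions~\ref{prop:weak} and~\ref{prop:state} describe the singularities exactly. Continuous laws are considered in Appendix~\ref{app:real}. For them Theorem~\ref{thm:main} still gives the exact answer at each size, but we prove an integral formula for the limit only at strong disorder.

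\paragraph{Outline.}
Section~\ref{sec:decomp} is devoted to the decomposition along the minimum cut. We describe it in Section~\ref{sec:cut}, and read it in Section~\ref{sec:operators} as a factorization of an operator on functions of an $N\times N$ matrix. This factorization is characterized by the signs of the charges alone, like those of Wiener--Hopf type for walks \cite{Spi56} or of Harder--Narasimhan type for quivers \cite{Rei03}. The key point, in Section~\ref{sec:det}, is that it is therefore preserved by the free fermion reduction of \cite{BIPZ78}. Section~\ref{sec:enum} derives Theorem~\ref{thm:main} and computes the tree series. Section~\ref{sec:large} proves Theorem~\ref{thm:rfim} and treats particular cases. Open questions are listed in Section~\ref{sec:conc}.

\paragraph{Basic definitions.}
A \emph{diagram} is a finite set of typed vertices, each with $d_v$ cyclically ordered half-edges, together with a partial pairing of the half-edges into edges and a sign on each remaining leg. It may be disconnected or empty, and loops and multiple edges are allowed. A non-empty connected diagram without legs is a \emph{map} on an oriented surface, and is \emph{planar} if this surface is the sphere. A non-empty connected diagram without cycles is a \emph{plane tree with legs}. Sums run over isomorphism classes, and $\Aut D$ is the group of permutations of the half-edges which preserve the whole structure. The definitions of $E$, $S$ and $\wt$ apply to all diagrams.

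\section{Decomposition along the minimum cut}
\label{sec:decomp}

\subsection{Positive and negative diagrams}
\label{sec:cut}

The \emph{charge} of a diagram $D$ is
\[
  \chi(D):=h(V)+n_+(D)-n_-(D).
\]
We call $D$ \emph{positive} if the constant configuration $+$ is a ground state, and \emph{negative} if the constant configuration $-$ is the only ground state. The empty diagram is both. The two constant configurations give $\mathcal E=\pm\chi(D)$. Hence a positive diagram has $\chi\geq0$, and a non-empty negative diagram has $\chi<0$.

Given $S\subset V$, cut each edge of $\partial S$ into a leg of sign $-$ on the side of $S$ and a leg of sign $+$ on the other side. This produces a diagram $D_+$ on $S$ and a diagram $D_-$ on $V\setminus S$.

\begin{prop}
  \label{prop:cut}
  There is exactly one set $S$ such that $D_+$ is positive and $D_-$ is negative. It defines a ground state, and contains the $+$ spins of every ground state. For this set we have $E(D)=\chi(D_+)-\chi(D_-)$.
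\end{prop}

\begin{proof}
  Identify a configuration with its set of $+$ spins. In \eqref{eq:energy}, an edge leading to a frozen spin acts, up to a constant, as a leg of that sign. So $D_+$ is positive if and only if $\mathcal E(S')\leq\mathcal E(S)$ for all $S'\subset S$, and $D_-$ is negative if and only if $\mathcal E(S')<\mathcal E(S)$ for all $S'\supsetneq S$. A maximizer which is maximal for inclusion has both properties. Conversely, let $S$ have both. As $|\partial S|$ is submodular, we have for every $S'$
  \[
    \mathcal E(S')\leq\mathcal E(S'\cup S)+\mathcal E(S'\cap S)-\mathcal E(S)\leq\mathcal E(S'\cup S)\leq\mathcal E(S),
  \]
  and the last inequality is strict unless $S'\subset S$. Hence $S$ is a maximizer containing all others, and is unique. Finally, each edge of $\partial S$ contributes $-2$ both to $\mathcal E(S)$ and to $\chi(D_+)-\chi(D_-)$, and the other terms agree.
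\end{proof}

\subsection{Operator formulation}
\label{sec:operators}

Fix $N\geq1$ and $\hbar>0$. On polynomials in the entries $\zeta_{ij}$ of an $N\times N$ matrix, consider the operators
\[
  C_{ij}:=\zeta_{ij},\qquad A_{ij}:=\hbar\,\partial/\partial\zeta_{ji},\qquad\text{so that}\quad [A_{ij},C_{kl}]=\hbar\,\delta_{il}\delta_{jk}.
\]
We associate an operator $[D]$ with each diagram $D$ as follows. Place an index in $\{1,\ldots,N\}$ in each corner, so that each half-edge carries the ordered pair of the indices before and after it. A vertex contributes $\hbar^{-1}$. An edge made of half-edges $(i,j)$ and $(k,l)$ contributes $\hbar\,\delta_{il}\delta_{jk}$. A leg $(i,j)$ contributes $A_{ij}$ if its sign is $+$ and $C_{ij}$ if it is $-$. We multiply these factors with all the $C$'s to the left of the $A$'s, and sum over the indices.

The operator $[D]$ preserves the graded space $\mathcal P_N$ of polynomials invariant under conjugation, and we restrict it to this space. It has \emph{degree} $n_--n_+$, meaning that it shifts the degree of polynomials by this amount. We set
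\[
  \Gamma_N(u,z):=\sum_D\wt(D)\,[D].
\]
We denote by $\Gamma_N^+$ and $\Gamma_N^-$ the same sum at $u=z=1$, restricted to positive and to negative diagrams respectively. The entries of $A+C$ commute, and Wick's theorem gives
\begin{equation}
  \label{eq:wick}
  \Gamma_N(1,1)=\exp\Big(\sum_i\frac{w_i}{\hbar d_i}\tr(A+C)^{d_i}\Big).
\end{equation}

These series belong to the algebra of power series in the $w_i$ whose coefficients are finite sums of homogeneous operators on $\mathcal P_N$. In this algebra, we give the \emph{charge} $\sum_i n_ih_i-k$ to the product of $\prod_iw_i^{n_i}$ by an operator of degree $k$. Charges add under multiplication, and the term $\wt(D)[D]$ has charge $\chi(D)$. Let $\Theta_-$ and $\Theta_+$ be the algebra automorphisms which multiply such a term, of charge $\chi$, by $u^{-\chi}$ and by $u^\chi z^{\sum n_i}$ respectively.

\begin{prop}
  \label{prop:factor}
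  We have
  \begin{equation}
    \label{eq:factor}
    \Gamma_N(1,1)=\Gamma_N^-\,\Gamma_N^+,\qquad
    \Gamma_N(u,z)=\Theta_-(\Gamma_N^-)\,\Theta_+(\Gamma_N^+).
  \end{equation}
  The first identity is the only factorization of $\Gamma_N(1,1)$ into two series with constant term $1$ whose other terms have charge $<0$ in the left factor and charge $\geq0$ in the right factor.
\end{prop}

\begin{proof}
  By Wick's theorem, $[D_-][D_+]$ is the sum of the $[D]$ over all the ways of gluing some $+$ legs of $D_-$ to $-$ legs of $D_+$. To deal with symmetries, label the $n$ vertices and distinguish a half-edge at each of them, so that $1/|\Aut D|$ is replaced by $1/(n!\prod_vd_v)$. The product $\Gamma_N^-\Gamma_N^+$ then counts the pairs $(D,S)$ such that $D_+$ is positive and $D_-$ is negative. Both identities now follow from Proposition~\ref{prop:cut}.

  If $B^-B^+$ is another factorization of the stated form, then $(B^-)^{-1}\Gamma_N^-=B^+(\Gamma_N^+)^{-1}$. The non-constant terms have negative charge on the left and non-negative charge on the right, so both sides equal $1$.
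\end{proof}

\subsection{Reduction to one variable}
\label{sec:det}

For $N=1$, the space $\mathcal P_1$ consists of the polynomials in one variable $\zeta$, with $C=\zeta$ and $A=\hbar\,d/d\zeta$. We identify $\bigwedge^N\mathcal P_1$ with the antisymmetric polynomials in $\zeta_1,\ldots,\zeta_N$, and let $\mathsf V:=\prod_{j<k}(\zeta_k-\zeta_j)$. The following lemma goes back to \cite{BIPZ78}.

\begin{lem}
  \label{lem:fermion}
  There is a linear isomorphism $\mathcal P_N\to\bigwedge^N\mathcal P_1$, homogeneous of degree $\binom N2$, which sends $1$ to $\mathsf V$ and transforms $\tr(A+C)^d$ into $\sum_{j}(\zeta_j+\hbar\,\partial/\partial\zeta_j)^d$ for every $d$.
\end{lem}

\begin{proof}
  Equip Hermitian matrices $M$ with the Gaussian density proportional to $e^{-\tr M^2/2\hbar}$. The map $f\mapsto f(A+C)\,1$ is a linear bijection from polynomials in $M$ to polynomials in $\zeta$. It commutes with conjugation and transforms multiplication by $\tr M^d$ into $\tr(A+C)^d$. Its inverse sends monomials to Wick (Hermite) polynomials. Thus homogeneous polynomials of degree $k$ correspond to the polynomials of degree at most $k$ which are orthogonal to all those of degree less than $k$. For invariant $f$, averaging over the unitary group shows that it suffices to test orthogonality against invariant polynomials.

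  An invariant $f$ is a symmetric polynomial in the eigenvalues. By Weyl's integration formula, multiplication by their Vandermonde determinant is, up to a constant, an isometry onto the antisymmetric polynomials in $N$ independent Gaussian variables. It raises degrees by $\binom N2$, hence respects the above orthogonal decompositions up to this shift. It remains to apply the bijection of the first paragraph, with $N=1$, in each variable.
\end{proof}

Let $F_\gamma(t)$ be defined as $F(t)$, but with maps of genus $\gamma$. We also introduce
\[
  \hat G(x,y):=\sum_{D\text{ connected}}\hbar^{\#\text{edges}-\#\text{vertices}+1}\wt(D)\,x^{n_-}y^{n_+},
\]
whose coefficients are polynomials in $\hbar$ and which reduces to $G$ at $\hbar=0$. Since $E$ and $|S|$ are additive over connected components, $\Gamma_1(u,z)$ is obtained from $\exp(\hat G/\hbar)$ by replacing each $x^ay^b$ with $C^aA^b$.

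\begin{prop}
  \label{prop:det}
  For all $N\geq1$, we have
  \begin{equation}
    \label{eq:det}
    \exp\Big(\sum_{\gamma\geq0}\hbar^{2\gamma-2}F_\gamma(N\hbar)\Big)=\det_{0\leq j,k<N}\Big([\zeta^j]\,\Gamma_1(u,z)\,\zeta^k\Big).
  \end{equation}
\end{prop}

\begin{proof}
  We transport all operators by the isomorphism of Lemma~\ref{lem:fermion}, which preserves their degrees and hence their charges. By \eqref{eq:wick}, on $\bigwedge^N\mathcal P_1$ we have
  \[
    \Gamma_N(1,1)=\Gamma_1(1,1)^{\otimes N}=(\Gamma_1^-)^{\otimes N}(\Gamma_1^+)^{\otimes N}.
  \]
  Charges add under tensor products, so the uniqueness in Proposition~\ref{prop:factor} gives $\Gamma_N^\pm=(\Gamma_1^\pm)^{\otimes N}$. Applying $\Theta_\pm$, we obtain $\Gamma_N(u,z)=\Gamma_1(u,z)^{\otimes N}$.

  Now apply this operator to $\mathsf V$ and take the component of degree $\binom N2$. The result is $\mathsf V$ times the determinant in \eqref{eq:det}. In $\mathcal P_N$, the same coefficient is the constant term of $\Gamma_N(u,z)\,1$, to which only diagrams without legs contribute. A map $M$ of genus $\gamma$ with $f$ faces has $[M]=\hbar^{2\gamma-2}(N\hbar)^f$ by Euler's relation, and we get the left-hand side.
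\end{proof}

\section{Enumeration}
\label{sec:enum}

\subsection{From trees to planar maps}
\label{sec:planar}

We now extract the planar part of \eqref{eq:det}. The argument adapts the method of orthogonal polynomials \cite{BIZ80}, in the form used for the dispersionless Toda hierarchy \cite{TT95}. At each order in the $w_i$ all identities are between Laurent polynomials in $\hbar$, so we may treat $\hbar$ as an indeterminate.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Write $\Gamma=\Gamma_1(u,z)$. Order by order, there is a unique decomposition $\Gamma=LKU$ into series with constant term $1$ such that $L-1$ has only positive degrees, $K$ has degree $0$ and $U-1$ has only negative degrees. If $K\zeta^n=K_n\zeta^n$, the determinant in \eqref{eq:det} is $K_0\cdots K_{N-1}$. Hence, with $t=n\hbar$,
  \begin{equation}
    \label{eq:Kn}
    \hbar\log K_n=\partial_tF(t)+O(\hbar),\qquad \log\frac{K_{n+1}}{K_n}=\partial_t^2F(t)+O(\hbar).
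  \end{equation}
  Here $O(\hbar)$ stands for $\hbar$ times a series whose coefficients are polynomials in $t$ and $\hbar$.

  Set $X:=L^{-1}CL$ and $Y:=(KU)A(KU)^{-1}$, so that $C^a\Gamma A^b=LX^aY^bKU$. When substituting $X,Y$ into a series, we always write $X$ to the left of $Y$. In terms of $\exp(\hat G/\hbar)$, multiplying $\Gamma$ by $C$ on the right amounts to applying $x+\hbar\partial_y$, and multiplying it by $A$ on the left amounts to applying $y+\hbar\partial_x$. Therefore
  \begin{equation}
    \label{eq:string}
    (KU)C(KU)^{-1}=X+\partial_y\hat G(X,Y),\qquad L^{-1}AL=Y+\partial_x\hat G(X,Y).
  \end{equation}
  Let us compare degrees. The operator $X-C$ has only degrees $\geq2$, while $(KU)C(KU)^{-1}$ has only degrees $\leq1$. The operator $Y$ has only degrees $\leq-1$, while $L^{-1}AL-A$ has only degrees $\geq0$. With brackets selecting degrees, \eqref{eq:string} thus gives
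  \begin{gather}
    X=C-\big[\partial_y\hat G(X,Y)\big]_{\geq2},\qquad Y=A-\big[\partial_x\hat G(X,Y)\big]_{\leq-1},\label{eq:XY}\\
    KCK^{-1}=C+\big[\partial_y\hat G(X,Y)\big]_1.\label{eq:KCK}
  \end{gather}
  Similarly, the part of degree $0$ of $L^{-1}(\delta\Gamma)(KU)^{-1}$ yields
  \begin{equation}
    \label{eq:deltaK}
    \hbar\,\delta\log K=\big[(\delta\hat G)(X,Y)\big]_0 .
  \end{equation}

  By \eqref{eq:XY} and induction on the order in $w$, the coefficients of $X$ and $Y$ lie in the algebra generated by $C$, $A$ and $\hbar$. Modulo $\hbar$ this algebra is commutative, and we map it to Laurent polynomials by $C\mapsto p$, $A\mapsto t/p$, $\hbar\mapsto0$. This turns \eqref{eq:XY} into \eqref{eq:system}. An element of degree $k\geq0$ has the form $C^kP(CA,\hbar)$ with $P$ a polynomial. It sends $\zeta^n$ to $P(n\hbar,\hbar)\zeta^{n+k}$, and its image is $p^kP(t,0)$. A polynomial in $(t,\hbar)$ is determined by its values at $t=n\hbar$, $n\geq0$. Comparing \eqref{eq:KCK} and \eqref{eq:deltaK} with \eqref{eq:Kn}, we obtain \eqref{eq:main}.
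\end{proof}

\subsection{Ground states of trees}
\label{sec:trees}

The series $G$ is computed by the cavity recursion \cite{Bru84,MP03}, which we recall in the form that we need. A \emph{planted tree} is a plane tree with legs having one further unpaired half-edge, its root, which carries no sign. We give it a \emph{message} $\tau\in[-1,1]$ and an \emph{offset} $a$. By convention, a leg has its sign as message and offset $0$. If the other half-edges of the root vertex $v$ carry legs or subtrees with data $(\tau_j,a_j)$, we set
\begin{equation}
  \label{eq:message}
  \eta:=h_v+\sum_j\tau_j,\qquad \tau:=\clip(\eta),\qquad a:=\sum_ja_j+|\eta|-|\tau|,
\end{equation}
where $\clip(\eta)$ is the point of $[-1,1]$ closest to $\eta$. For $\sigma=\pm1$ we have $|\eta+\sigma|-1=|\eta|-|\tau|+\sigma\tau$. By induction, if the root is completed into an edge leading to a frozen spin $\sigma$, the maximum of $\mathcal E$ is $a+\sigma\tau$, and $v$ has spin $\sgn(\eta+\sigma)$ in the largest ground state.

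At $u=z=1$, let the measure $\nu^\circ$ count planted trees according to their message, and let $\nu$ also include the legs. Then
\begin{equation}
  \label{eq:cavity}
  \nu=x\,\delta_{-1}+y\,\delta_{1}+\nu^\circ,\qquad
  \nu^\circ=\sum_iw_i\,\clip_*\big(\delta_{h_i}*\nu^{*(d_i-1)}\big).
\end{equation}

\begin{prop}
  \label{prop:bethe}
  At $u=z=1$, we have
  \begin{align}
    \partial_uG&=\sum_i\frac{w_i}{d_i}\int|h_i+\tau|\,\nu^{*d_i}(d\tau)-\frac12\int|\tau|\,(\nu^\circ*\nu^\circ)(d\tau),\label{eq:bethe}\\
    \partial_zG&=\sum_i\frac{w_i}{d_i}\,\nu^{*d_i}\big([-h_i,\infty)\big).\label{eq:bethez}
  \end{align}
\end{prop}

\begin{proof}
  For a vertex $v$ of a tree $T$, let $(\tau_j,a_j)$ be the data of the $d_v$ branches around it. Then $E(T)=\sum a_j+|h_v+\sum\tau_j|$, and $v\in S(T)$ if and only if $h_v+\sum\tau_j\geq0$. This proves \eqref{eq:bethez}. For an edge whose two sides have data $(\tau,a)$ and $(\tau',a')$, the same expression at one endpoint reads $E(T)=a+a'+|\tau+\tau'|$, because $|\eta+\tau'|=|\eta|-|\tau|+|\tau+\tau'|$. Sum the first expression over vertices and subtract the sum of the second over edges. There is one more vertex than there are edges, and the offsets cancel, so
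  \[
    E(T)=\sum_v\Big|h_v+\sum_j\tau_j\Big|-\sum_{\text{edges}}|\tau+\tau'| .
  \]
  Summing over trees with a marked vertex or a marked edge gives \eqref{eq:bethe}.
\end{proof}

\section{Large four-valent maps}
\label{sec:large}

\subsection{The equations}
\label{sec:equations}

We take one type of degree $4$ and weight $g\mu(h)$ for each $h$ in the support of $\mu$. A four-valent planar map with $n$ vertices has $n+2$ faces, and the number $M_n$ of rooted ones satisfies $M_n\sim\frac{2}{\sqrt\pi}12^nn^{-5/2}$ \cite{Tut63}. Let $E_n$ and $S_n$ be the values of $E$ and $S$ for the random map with random fields, so that $\min\mathcal H_n=-E_n-2n$. Then
\begin{equation}
  \label{eq:moments}
  \partial_t^2F\big|_{t=1}=\sum_{n\geq1}\frac{(n+1)(n+2)}{4n}\,M_n\,\mathbb E\big[u^{E_n}z^{|S_n|}\big]\,g^n .
\end{equation}

It is convenient to change variables. Set $t=1$, $\varrho:=\exp(\partial_t^2F)$ and $r:=g\varrho$. Replace $x(p)$ by $\varrho^{-1/2}x(\varrho^{-1/2}p)$, and likewise for $y$. Since a tree with $n$ vertices has $2n+2$ legs, Theorem~\ref{thm:main} becomes
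\begin{equation}
  \label{eq:scaled}
  x=p-[\partial_yG]_{\geq1},\qquad y=p^{-1}-[\partial_xG]_{\leq-1},\qquad g=r\,[p^1]x,\qquad \partial_t^2F=\log\frac rg,
\end{equation}
where from now on $G$ is taken with the weights $r\mu(h)$. The first two equations define $x,y$ as series in $r$, odd in $p$. The third then defines a series $g(r,u,z)$.

As the fields are even, the quantity $\eta$ in \eqref{eq:message} is odd and all messages are $\pm1$. Write $y^+:=y$ and $y^-:=x$. Let $\nu^\tau_\sigma-y^\tau$ count the planted trees with message $\tau$, with a weight $u^a$ and a weight $z$ per $+$ spin when the root leads to a frozen spin $\sigma$. Section~\ref{sec:trees} gives
\begin{equation}
  \label{eq:fourtree}
  \nu^\tau_\sigma=y^\tau+r\sum_{\substack{h,\tau_1,\tau_2,\tau_3\\ \sgn\eta=\tau}}\mu(h)\,u^{|\eta|-1}z^{\frac{1+\sigma'}2}\,\nu^{\tau_1}_{\sigma'}\nu^{\tau_2}_{\sigma'}\nu^{\tau_3}_{\sigma'},
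  \qquad
  \frac{\partial G}{\partial y^\sigma}=\sum_\tau u^{1+\sigma\tau}(\nu^\tau_\sigma-y^\tau),
\end{equation}
with $\eta=h+\tau_1+\tau_2+\tau_3$ and $\sigma'=\sgn(\eta+\sigma)$.

Let us solve these equations at $u=z=1$, where $\nu^\tau_\sigma=\nu^\tau$ does not depend on $\sigma$. The sum $\xi:=\nu^++\nu^-$ satisfies $\xi=x+y+r\xi^3$, and both derivatives of $G$ equal $r\xi^3$. Hence \eqref{eq:scaled} gives
\begin{equation}
  \label{eq:xy}
  \xi=p+p^{-1},\qquad x=(1-3r)p-rp^3,\qquad y=(1-3r)p^{-1}-rp^{-3}.
\end{equation}
Put $p=e^{-\ii\theta}$, $c=\cos\theta$, $s=\sin\theta$ and $\nu^\pm=c\pm m$. The remaining equation is
\begin{equation}
  \label{eq:f}
  f(m):=m-\beta-r\,\partial_mq(c,m)=0,\qquad \beta:=\frac{y-x}2=\ii s\,(1-6r+4rs^2),
\end{equation}
which is \eqref{eq:cubic} for $r=1/6$. We also have $g=r-3r^2$, whose maximum $1/12$ is reached at $r=1/6$. Finally, Proposition~\ref{prop:bethe} reads
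\begin{equation}
  \label{eq:dG}
  \partial_uG=4rq-2(m-\beta)^2-32r^2c^6,\qquad \partial_zG=2r(\psi+c^4).
\end{equation}

\subsection{Locating the root}
\label{sec:root}

We must follow the solution of \eqref{eq:f} up to $r=1/6$. The weights $x,y$ are complex, so positivity is of no help. Moreover, for $\mu=\delta_0$ the relevant root $m=\ii s$ becomes double at $r=1/6$ for every $\theta$. The next lemma shows that any disorder removes this degeneracy.

\begin{lem}
  \label{lem:root}
  For $\mu\neq\delta_0$, $0\leq r\leq1/6$ and $\theta\in\R$, the polynomial $f$ has exactly one root such that $|\re m|\leq1$ and $\im m$ lies in the closed interval between $0$ and $s$. This root is simple.
\end{lem}

\begin{proof}
  The case $r=0$ is clear. Assume $r>0$ and, by complex conjugation, $s\geq0$. We have $f=\sum_h\mu(h)f_h$ with
  \begin{gather*}
    f_0=m-\beta-r(6c^2m-2m^3),\qquad f_2=m-\beta-4rc^3+r(c-m)^3,\\
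    f_h=m-\beta-4rc^3\quad\text{for }h\geq4,
  \end{gather*}
  and $f_{-h}$ is obtained from $f_h$ by changing $c$ into $-c$. The inequalities below hold for all $c\in[-1,1]$, so we only check them for $h=0,2,4$.

  \emph{Vertical sides.} For $m=1+\ii v$ with $|v|\leq s$, using $1\geq6r$, we have
  \[
    \re f_0\geq r(8-6c^2-6v^2),\quad \re f_2\geq r\big(2+3(1+c)s^2+3(1-c)v^2\big),\quad \re f_4\geq r(6-4c^3).
  \]
  All three are positive, so $\re f>0$. The change $(c,m)\to(-c,-\bar m)$ sends $f_h$ to $-\bar f_h$, so $\re f<0$ at $m=-1+\ii v$.

  \emph{Upper side.} For $m=a+\ii s$ with $|a|<1$, we have $\im f_h=rsP_h$ and $\re f_h=(1-6r)a+rQ_h$, where
  \begin{align*}
    P_0&=6a^2, & Q_0&=2a^3,\\
    P_2&=3(1+2ca-a^2), & Q_2&=9a-3c-6c^2a+3ca^2-a^3,\\
    P_4&=2+4c^2, & Q_4&=6a-4c^3.
  \end{align*}
  We then compute
  \begin{align*}
    P_0+3aQ_0&=6a^2+6a^4\geq0,\\
    P_2+3aQ_2&=3\big(1+ca(3a^2-1)+a^2(8-6c^2-a^2)\big)\geq3(1-|a|)^2>0,\\
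    P_4+3aQ_4&=2+4c^2-2c^6+2(3a-c^3)^2>0 .
  \end{align*}
  Set $P:=\sum_h\mu(h)P_h$. Since $\mu\neq\delta_0$, we obtain
  \begin{equation}
    \label{eq:key}
    rP+3a\re f>0 .
  \end{equation}

  Suppose $s>0$. By \eqref{eq:key}, $f$ has no root on the upper side of the rectangle. It has none on the lower side, where $\im f=-\im\beta<0$. The number of roots inside, counted with multiplicity, is therefore constant as $\mu$ moves along the segment to $\delta_4$. For $\delta_4$ the only root is $\beta+4rc^3$, and it lies inside.

  Suppose $s=0$. Then $f$ is real on $[-1,1]$, with $f(-1)<0<f(1)$ and $f'(a)=1-6r+rP$. By \eqref{eq:key}, $f'$ is positive at each root, so there is exactly one.
\end{proof}

By uniqueness and compactness, the root $m(r,\theta)$ is continuous. Being simple, it is analytic on a neighbourhood of $[0,1/6]\times\R/2\pi\Z$, and it continues the formal solution of \eqref{eq:f}. It is also analytic in $\mu$. Uniqueness further gives $m(r,\theta+\pi)=-m(r,\theta)$ and $m(r,-\theta)=\overline{m(r,\theta)}$.

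\begin{lem}
  \label{lem:perturb}
  The series $g(r,u,z)$ extends analytically to a neighbourhood of $[0,1/6]\times\{(1,1)\}$.
\end{lem}

\begin{proof}
  Consider the first two equations of \eqref{eq:scaled} and the four equations for the $\nu^\tau_\sigma$ in \eqref{eq:fourtree}. We take the unknowns in the Banach space of odd, absolutely convergent Fourier series on $|p|=1$, with only positive powers in $x$ and only negative powers in $y$. At $u=z=1$ we have just found a solution which is analytic in $r\in[0,1/6]$. By the implicit function theorem along this compact path, it suffices to show that the linearized system has a unique solution for every right-hand side. We denote variations by a dot. The function
  \[
    J:=f'(m)=1-3r\sum_{h+\tau_1+\tau_2=0}\mu(h)\,\nu^{\tau_1}\nu^{\tau_2}
  \]
  does not vanish on the circle, so multiplication by $J$ is invertible by Wiener's lemma.

  In \eqref{eq:fourtree}, $\sigma'$ depends on $\sigma$ only when $\eta=-1$. The difference of the two equations with $\tau=+$ therefore determines $\dot\nu^+_+-\dot\nu^+_-$. The difference of those with $\tau=-$ then determines $J(\dot\nu^-_+-\dot\nu^-_-)$. Next, with $\xi_\sigma:=\nu^+_\sigma+\nu^-_\sigma$, the two equations from \eqref{eq:scaled} read $[\xi_+]_{\geq1}=p$ and $[\xi_-]_{\leq-1}=p^{-1}$ at $u=z=1$. As $\dot\xi_+-\dot\xi_-$ is known, they determine $\dot\xi_+$. The sum of the two equations with $\sigma=+$ now determines $\dot x+\dot y$, hence $\dot x$ and $\dot y$. Finally, the equation with $\sigma=\tau=+$ determines $J\dot\nu^+_+$. The linearized system is thus triangular with invertible diagonal.
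\end{proof}

\subsection{The final result: ground state energy and magnetization}
\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:rfim}]
  The first assertion is Lemma~\ref{lem:root}. Take $(u,z)$ real and close to $(1,1)$. By Lemma~\ref{lem:perturb}, $r\mapsto g(r,u,z)$ is a small analytic perturbation of $r-3r^2$. Its derivative is thus positive up to a non-degenerate maximum $g_c(u,z)$, which is analytic in $(u,z)$. Hence $\log(r/g)$ is an analytic function of $g$ along $[0,g_c)$. The series \eqref{eq:moments} has non-negative coefficients, so by Pringsheim's theorem its radius of convergence is at least $g_c$. In other words,
  \[
    \limsup_{n\to\infty}\frac1n\log\mathbb E\big[u^{E_n}z^{|S_n|}\big]\leq\Lambda(u,z):=-\log\big(12\,g_c(u,z)\big).
  \]
  The function $\Lambda$ is differentiable and vanishes at $(1,1)$. By Chernoff's bound, $(E_n/n,|S_n|/n)$ converges to $\nabla\Lambda(1,1)$, with exponentially small probabilities of deviation.

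  It remains to compute this gradient. Let $\delta$ be $\partial_u$ or $\partial_z$ at $(1,1)$, and set $\varphi(r):=[p^0]\delta G$, with $\delta G$ given by \eqref{eq:dG}. Restoring $t$ by homogeneity, the second identity of \eqref{eq:main} reads $\delta\partial_tF=r\varphi(r)/g$ with $gt=r-3r^2$. Hence
  \begin{equation}
    \label{eq:firstmoment}
    \delta\,\partial_t^2F=\frac{(r\varphi)'}{1-6r}.
  \end{equation}
  On the other hand, differentiating $\log(r/g)$ at fixed $g$ gives $-\delta g/(r(1-6r))$, where $\delta g$ is taken at fixed $r$. So $\delta g=-r(r\varphi)'$, first for small $r$ and then on $[0,1/6]$ by analyticity. As $\delta g_c$ is the value of $\delta g$ at $r=1/6$, we get $\delta\Lambda=2(r\varphi)'(1/6)$.

  At $r=1/6$ and $s\neq0$, a direct computation shows that the derivative $\partial_r+3\cot\theta\,\partial_\theta$ vanishes on $\sqrt r\,c$ and on $\sqrt r\,\beta$. Once multiplied by $\sqrt r$, Equation~\eqref{eq:f} involves only these two quantities and $\sqrt r\,m$. The root being simple, the same derivative vanishes on $\sqrt r\,m$. It therefore vanishes on $r\,\delta G$, which is a polynomial in these three quantities. Since $\delta G$ has period $\pi$, an integration by parts gives
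  \begin{equation}
    \label{eq:toI}
    2(r\varphi)'(1/6)=-\frac1\pi\int_0^\pi\cot\theta\;\partial_\theta(\delta G)\,d\theta=I[\delta G].
  \end{equation}
  There is no boundary term and no singularity, as $\partial_\theta c$, $\partial_\theta\beta$ and hence $\partial_\theta m$ vanish at $\theta=0$ and $\pi$.

  We now use \eqref{eq:dG} with $I[c^4]=3/2$ and $I[c^6]=15/8$. The limit of $E_n/n$ is $I[\frac23q-\frac1{18}(\partial_mq)^2]-\frac53$, and that of $|S_n|/n$ is $\frac12+\frac13I[\psi]$. This is \eqref{eq:EM}. Analyticity in $\mu$ follows from that of $m$.
\end{proof}

\paragraph{Particular cases.}
For $\mu$ uniform on $\{-2,0,2\}$, we have $q=2c^4+2c^2m^2$, so \eqref{eq:f} is linear and $m=\beta/(1-4rc^2)$. Integrating \eqref{eq:dG} over $\theta$ gives, for $\delta=\partial_u$,
\[
  \varphi(r)=2r\sqrt{1-4r},\qquad\text{hence}\qquad \mathsf E=-2-\frac{2\sqrt3}9 .
\]
Expanding \eqref{eq:firstmoment} yields $\mathbb E[E_n]=\frac43,\frac{16}9,\frac{20}9,\frac{1504}{567}$ for $n=1,2,3,4$. These values can be checked by hand. For $n\leq3$ we have $E_n=|h(V)|$. For $n=4$, the mean of $|h(V)|$ is $208/81$. Each cut of size two with two vertices on each side adds $8/81$, and there are on average $6/7$ such cuts.

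To study weak disorder, we take $\mu(\pm2)=\varepsilon/2\pm\lambda\varepsilon^{3/2}$ and $\mu(0)=1-\varepsilon$. The standard deviation is $\Delta\sim2\sqrt\varepsilon$, and the mean is equivalent to $\lambda\Delta^3/2$. Equation~\eqref{eq:cubic} becomes
\begin{equation}
  \label{eq:trimodal}
  (m-\ii s)^2(m+2\ii s)=3(c^2-m^2)\Big(\lambda\varepsilon^{3/2}c-\frac\varepsilon2m\Big).
\end{equation}

\begin{prop}
  \label{prop:weak}
  For $\lambda=0$ and $\varepsilon\to0$, we have
  \[
    \mathsf E=-2-\Big(\frac{2\sqrt2}{3\pi}+o(1)\Big)\,\varepsilon^{3/2}\log\frac1\varepsilon .
  \]
\end{prop}

\begin{proof}
  The equation is invariant under $m\to-\bar m$, so $m=\ii s\rho$ with $\rho\in[0,1]$ and
  \[
    s^2(1-\rho)^2(2+\rho)=\tfrac32\,\varepsilon\rho\,(c^2+s^2\rho^2).
  \]
  The expression $\frac23q-2(m-\beta)^2$ is stationary in $m$ at the root, and $\partial_\varepsilon q=\frac34(c^2-m^2)^2$. Therefore
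  \[
    -\frac{d\mathsf E}{d\varepsilon}=\frac12I\big[(c^2-m^2)^2\big]=\frac1\pi\int_0^{\pi/2}(1-\rho^2)\big(2-s^2(1-\rho^2)\big)\,d\theta .
  \]
  The equation for $\rho$ gives $1-\rho\leq\sqrt{\varepsilon/2}/s$. For fixed $k$, the ranges $\theta\leq k\sqrt\varepsilon$ and $\theta\geq1/k$ thus contribute $O(\sqrt\varepsilon)$. In between, the integrand is $(1+O(1/k))\,4\sqrt{\varepsilon/2}/\theta$. Hence $-d\mathsf E/d\varepsilon\sim\frac{\sqrt2}\pi\sqrt\varepsilon\log\frac1\varepsilon$. We integrate, using that $\mathsf E\to-2$ because $0\leq E_n\leq\sum_v|h_v|$.
\end{proof}

\begin{prop}
  \label{prop:state}
  For fixed $\lambda\in\R$ and $\varepsilon\to0$, we have
  \[
    \mathsf M\longrightarrow\frac1\pi\int_\R\frac{\omega(0)-\re\omega(v)}{v^2}\,dv,
  \]
  where $\omega(v)$ is the only root of $\omega^3+3(v^2+\frac12)\omega=2\ii v^3+3\lambda$ whose imaginary part lies between $0$ and $v$. For $\lambda\neq0$, the limit is non-zero and has the sign of $\lambda$.
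\end{prop}

\begin{proof}
  For $v\neq0$, taking imaginary parts shows that no root has imaginary part $0$ or $v$. At $\lambda=0$ the three roots are imaginary and exactly one lies in the strip, so there is exactly one for all $\lambda$. For $v=0$ there is a single real root. In all cases $\omega(v)$ is simple.

  In the rectangle of Lemma~\ref{lem:root} we have $|m+2\ii s|\geq\max(|m|,|m-\ii s|)$. Hence \eqref{eq:trimodal} gives $m=\ii s+O(\sqrt\varepsilon)$ uniformly in $\theta$. It follows from \eqref{eq:trimodal} and the implicit function theorem that $m(v\sqrt\varepsilon)/\sqrt\varepsilon$ converges to $\omega(v)$, with all derivatives, locally uniformly in $v$. Up to a polynomial with coefficients $O(\varepsilon)$, we have
  \[
    \psi=\tfrac38(c^2-m^2)^2+\tfrac32c^3m-\tfrac12cm^3 .
  \]
  Write $I[\psi]$ as an integral over $|\theta|\leq\pi/2$, to which only the even function $\re\psi$ contributes. We have $\re\psi=\frac38+O(\sqrt\varepsilon)$ uniformly, so the range $|\theta|\geq k\sqrt\varepsilon$ contributes $O(1/k)$. In the remaining range, $(\psi-\frac38)/\sqrt\varepsilon$ converges to $\frac32\omega$ in $C^2$ as a function of $v$. This gives the limit.

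  Finally, if $\omega(v)=a+\ii b$ then $a(a^2+\frac32+3v^2-3b^2)=3\lambda$, with $|b|<|v|$ for $v\neq0$. For $\lambda\neq0$, $a$ thus lies strictly between $0$ and $\omega(0)$, and the integrand has the sign of $\lambda$.
\end{proof}

These scales match the heuristic argument of Imry and Ma \cite{IM75}. A region of radius $\ell$ in a large map has about $\ell^4$ vertices, and can be separated by a cut of size about $\ell$. Its random charge $\Delta\ell^2$ pays for the cut when $\ell$ is of order $1/\Delta$. At that size, a mean field competes with it when it is of order $\Delta^3$.

\section{Conclusion}
\label{sec:conc}

We have reduced the enumeration of planar maps by their minimum cuts to that of trees, and deduced the ground state energy and magnetization of the random-field Ising model on large four-valent maps. Several questions remain.

The proof of Theorem~\ref{thm:main} is not bijective. The system \eqref{eq:system} resembles those satisfied by the generating functions of slices, and a derivation in the spirit of \cite{BGM24} might give access to distances. Also, our charges sit only on the faces of the dual map. Allowing them on its vertices as well, as in \cite{BF20}, would bring girth constraints into the same framework.

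On the physical side, Lemma~\ref{lem:root} uses the fact that messages take only two values. An analogue for \eqref{eq:cavity} would extend Theorem~\ref{thm:rfim} to Gaussian fields of any variance, but we have not proved one. Positive temperature seems to require a different idea, since Proposition~\ref{prop:cut} has no counterpart there.

\appendix

\section{Fields with an arbitrary real law}
\label{app:real}

Let $\mu$ be any law on $\R$ with a finite first moment. With $n$ distinct types, the coefficient of $w_1\cdots w_n$ in Theorem~\ref{thm:main} is an identity between functions of $h_1,\ldots,h_n$, which we may integrate. Hence \eqref{eq:firstmoment} holds for $\delta=\partial_u$, with $\varphi=[p^0]B$ and
\begin{equation}
  \label{eq:realcavity}
  \begin{gathered}
    \nu=x\,\delta_{-1}+y\,\delta_1+\nu^\circ,\qquad \nu^\circ=r\clip_*(\mu*\nu^{*3}),\\
    B=\frac r4\int|\tau|\,(\mu*\nu^{*4})(d\tau)-\frac12\int|\tau|\,(\nu^\circ*\nu^\circ)(d\tau),
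  \end{gathered}
\end{equation}
where $x,y$ are given by \eqref{eq:xy}. As $\mathbb E[E_n]=O(n)$, Equation~\eqref{eq:firstmoment} continues $\varphi$ analytically along $[0,1/6)$.

\begin{prop}
  \label{prop:real}
  The mean of $\frac1n\min\mathcal H_n$ converges to $\mathsf E=-2-2\lim_{r\uparrow1/6}(r\varphi)'(r)$. Moreover:
  \begin{itemize}
  \item[(i)] if $\mu$ has a density of total variation at most $1/48$, for instance a Gaussian density of large enough variance, then the solution of \eqref{eq:realcavity} continues analytically to $r=1/6$ for $|p|=1$, and $\mathsf E=-2-I[B]$ at that value;
  \item[(ii)] if $\mu$ is uniform on $[-W,W]$ with $W\geq4$, then with $\kappa=\sqrt{1-2/W}$ we have
    \[
      \mathsf E=-\frac W2-\frac2W+\frac5{9W^2}-\frac{4(1+2\kappa)}{9(1+\kappa)^2}.
    \]
  \end{itemize}
\end{prop}

\begin{proof}
  We first show that $\mathbb E[E_n]/n$ converges, by approximating flows locally in the spirit of \cite{CP}. Letting the spins vary in $[-1,1]$, with edge terms $-|\sigma_v-\sigma_{v'}|$, does not change the maximum of $\mathcal E$. By the minimax theorem, $E_n$ is then the minimum of $\sum_v|h_v+\operatorname{div}j(v)|$ over the flows $j$ with $|j|\leq1$ on each edge. This convex function is $2\sqrt{2n}$-Lipschitz, on a cube of Euclidean radius $\sqrt{2n}$. Run $k$ steps of projected subgradient descent from $j=0$, with step size $1/(2\sqrt k)$. The average of the iterates achieves the minimum up to $4n/\sqrt k$ \cite[Theorem~3.2]{Bub15}. For this flow, the term at $v$ depends only on the ball of radius $k+2$ around $v$ and on its fields. Its mean converges, because uniform rooted quadrangulations, and hence their duals, converge in law for the local topology \cite{Kri05}. Letting $k\to\infty$ proves the claim.

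  If $E_n$ is replaced by $n$, the series \eqref{eq:firstmoment} becomes $3r/(1-6r)$, which diverges as $g\uparrow1/12$. The ratio $(r\varphi)'/(3r)$ of the two series therefore tends to $\lim\mathbb E[E_n]/n$. This is the first assertion.

  In case (i), we have $\|\mu*\delta_\tau-\mu\|\leq|\tau|/48$ in total variation norm. Consider the complex measures on $[-1,1]$ with mass $\xi=2c$ and norm at most $4$. For $r\leq1/6$, the map defining $\nu$ in \eqref{eq:realcavity} preserves this set, since the image has mass $\xi$ and norm at most $2+\frac86+\frac16\cdot\frac3{48}\cdot4^3=4$. It is a contraction of ratio at most $\frac16\cdot3\cdot4^2\cdot\frac1{48}=\frac16$. Its fixed point is thus analytic in $(r,\theta)$ and non-degenerate, and the proof of \eqref{eq:toI} applies with $\nu$ in place of $m$.

  In case (ii), for $|\tau|\leq3$ the law of $\clip(h+\tau)$ is that of $\clip(h)$ plus $\frac\tau{2W}(\delta_1-\delta_{-1})$. So \eqref{eq:realcavity} reduces to a linear equation for the first moment of $\nu$, whose solution is $2\beta/(1-b)$ with $b:=3r\xi^2/W\leq1/2$. The second moment of $\nu$ is $\xi-2r\xi^3/(3W)$. Since $\mathbb E|h+\tau|=(W^2+\tau^2)/(2W)$ for $|\tau|\leq4$, we find
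  \[
    B=\frac r4\Big(\frac W2+\frac2W\Big)\xi^4-\Big(\frac12+\frac1{6W^2}\Big)r^2\xi^6+\frac{2b\beta^2}{1-b}.
  \]
  As $rB$ is a function of $\sqrt r\,c$ and $\sqrt r\,\beta$, Equation~\eqref{eq:toI} applies. We conclude using, at $r=1/6$,
  \[
    I\Big[\frac{2b\beta^2}{1-b}\Big]=\frac8{9\pi}\int_0^\pi\frac{b\,s^4}{1-b}\,d\theta=\frac{4(1+2\kappa)}{9(1+\kappa)^2}-\frac13 .\qedhere
  \]
\end{proof}

\end{document}
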